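\documentclass[12pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,dsfont}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathds{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\xo}{x_{\mathrm{out}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dlog}{\operatorname{dlog}}
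\newcommand{\Spec}{\operatorname{Spec}}

\title[Logarithmic and Naive Curve Counts]{Comparison of Logarithmic and Naive Curve Counts via the Volume Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,D)$ be a log Calabi-Yau pair with affine interior whose boundary is the support of an effective nef divisor. We give a short proof of Johnston's theorem that the descendant log Gromov-Witten invariants computing the trace of the Gross-Siebert mirror algebra equal the naive curve counts of Keel and Yu. The proof is a calculation with the volume form on a single log curve, and uses no degeneration and no broken lines. It also shows that neither a dense torus nor a maximally degenerate boundary is needed.
\end{abstract}

\maketitle

\section{Introduction}

The mirror of a log Calabi-Yau variety can be built from its enumerative geometry in two ways. Gross and Siebert \cite{GS19} use virtual counts of logarithmic curves, which may have components in the boundary. Keel and Yu \cite{KY23} use actual counts of non-archimedean disks. Each of the resulting algebras has a trace, and Johnston \cite{Joh22} identified the two algebras by showing that the log Gromov-Witten invariants computing the first trace equal the counts of rational curves computing the second. In this paper we give a short proof of that equality.

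To state it, let $\kk$ be an algebraically closed field of characteristic $0$, let $X$ be a smooth connected projective variety of dimension $n\geq 1$ over $\kk$, and let $D=\sum_j D_j$ be a simple normal crossings divisor. We assume throughout:
\begin{enumerate}
\item[(A1)] $U=X\setminus D$ is affine.
\item[(A2)] $K_X+D$ is numerically equivalent to $\sum_j b_jD_j$, with all $b_j\in\mathbb{Q}_{\geq 0}$.
\item[(A3)] There is a nef divisor $H=\sum_j a_jD_j$ with all $a_j>0$.
\end{enumerate}
A contact order is an integral point $p$ of the dual cone complex $\Sigma(X)$, and we write $p(D_j)\in\NN$ for its multiplicity along $D_j$. Let $B(\ZZ)$ be the set of contact orders with $\sum_j b_j\,p(D_j)=0$. These are the integral points of the Kontsevich-Soibelman skeleton. Fix $k\geq 2$, points $p_1,\dots,p_k\in B(\ZZ)$, possibly zero, and a class $\bA\in NE(X)$. Put $\bP=(p_1,\dots,p_k,0)$, and let $\eta(p_1,\dots,p_k,\bA)$ be the count of \cite[Definition 1.1]{KY23}, recalled in Section \ref{sec:counts}.

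\begin{theorem}\label{thm:main}
Let $x\in U$ be general. Let $\MM(X,\bP,\bA)_x$ be the stack of genus $0$ stable log maps $f:(C,x_1,\dots,x_k,\xo)\to X$ of class $\bA$ and contact orders $\bP$ such that $f(\xo)=x$. Then
\[
\int_{[\MM(X,\bP,\bA)_x]^{\vir}}\psi_{\xo}^{k-2}=\eta(p_1,\dots,p_k,\bA).
\]
\end{theorem}

Combined with the weak Frobenius structure theorem of \cite{Joh24}, this describes the trace of the logarithmic mirror.

\begin{corollary}\label{cor:trace}
In the Gross-Siebert mirror algebra of $(X,D)$, the coefficient of $\vartheta_0$ in $\vartheta_{p_1}\cdots\vartheta_{p_k}$ is $\sum_{\bA}\eta(p_1,\dots,p_k,\bA)\,t^{\bA}$.
\end{corollary}

\begin{remark}\label{rem:intro}
\begin{enumerate}
\item Theorem \ref{thm:main} contains \cite[Theorem 1.1]{Joh22}. That theorem assumes (A1), (A3) and one of two further conditions. The first is (A2) together with the maximal degeneracy condition \cite[Assumption 1.1]{GS22}. The second is that $U$ contains a dense torus whose invariant volume form extends to a nowhere vanishing form on $U$. Such a form is a wedge of logarithmic derivatives, so it has at most simple poles along $D$. Its divisor therefore gives (A2), with $b_j=0$ exactly along the poles.
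\item The cases $k=2,3$ of Corollary \ref{cor:trace} are the input from which Johnston deduces that the two mirror algebras agree when $U$ contains a dense torus. That deduction also uses the non-degeneracy of the trace, about which we prove nothing new.
\end{enumerate}
\end{remark}

The following example lies outside the scope of \cite{Joh22}, and we return to it after the proof.

\begin{example}\label{ex:cubic}
Let $X=\PP^2$ and let $D$ be a smooth cubic. Then (A1)--(A3) hold and $B(\ZZ)=\NN$, but $D$ has no zero-dimensional stratum.
\end{example}

The difficulty in Theorem \ref{thm:main} is to exclude trees of rational curves in the boundary which lead from the component containing $\xo$ to one of the points $x_i$. We take $x$ to be the generic point of $X$ and pull the volume form back to $C$, as a log differential form over $\kk$ and not over the base of the curve. Since $C$ has genus $0$, the result is built from forms on the base and forms on the stabilization of $C$. On each component of a tree as above, such a form is killed by a log vector field which moves along the component. This forces $f$ to contract the whole tree, contradicting stability.

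Sections \ref{sec:log} and \ref{sec:counts} recall standard facts on log curves and the definitions of the two counts. Section \ref{sec:generic} contains three short lemmas on maps through the generic point, and Section \ref{sec:compare} carries out the argument just described.

\subsection{Related Work}

Johnston's proof \cite[Section 5]{Joh22} degenerates $x$ to a zero-dimensional stratum along a transverse log arc. It identifies the tropical types in the special fibre with unions of broken lines, using the integral affine structure and the tropical lemmas of \cite{GS22}, and then transfers this information back to the general fibre. It is the only earlier proof of the full statement that we know of, and later work such as \cite{Joh25,Bud26} quotes it. In \cite{Joh25}, Johnston removes maximal degeneracy for resolutions of Fano pairs and certain primitive contact orders, by a degree argument. Mandel \cite{Man19} had earlier treated cluster varieties using toric models.

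We keep from \cite{Joh22} the general plan of showing that only unobstructed maps with smooth domain contribute. We also keep the use of (A3) to exclude unmarked trees and the resulting comparison of $\psi$ classes, which are Steps 1 and 2 there and are reproved in Lemma \ref{lem:root}. Lemmas \ref{lem:etale} and \ref{lem:free} are versions of the deformation theory of free curves in \cite[Section 3]{KY23} and \cite[Section 5]{KM99}. The new ingredients are Lemma \ref{lem:volume} and Proposition \ref{prop:key}, which replace the degeneration and the tropical analysis.

Pulling back a differential form to a family of rational curves is an idea going back to Mumford \cite{Mum69}. Choi, van Garrel, Katz and Takahashi \cite{CGKT21} apply it to a log volume form, with the residue theorem, to constrain families of maximally tangent rational curves. Proposition \ref{prop:key} extends this kind of argument to nodal log curves. It is also close in spirit to the theorem on skeletal curves in \cite{KY23}, where genericity at one point of a curve propagates along the curve.

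\section{Log Curves and their Differentials}\label{sec:log}

The material in this section is standard; see \cite{Kat89}, \cite{Kat00} and \cite[Section 1]{GS13}. Log schemes are fine and saturated, and $X$ has the divisorial log structure given by $D$. For a log scheme $Y$ over $\kk$, we write $\Omega_Y$ for the sheaf of \emph{logarithmic differentials over} $\kk$, and $\Omega_Y^r=\bigwedge^r\Omega_Y$. Thus $\Omega_X$ is dual to $T_X^{\log}$, and $\Omega_X^n=\OO(K_X+D)$.

Let $F\supset\kk$ be an algebraically closed field of finite transcendence degree. Let $S$ be the standard log point over $F$, with monoid $F^\times\cdot\varepsilon^{\NN}$. Let $C\to S$ be a proper connected log curve of genus $0$ with marked points $x_1,\dots,x_k$. Its dual graph is a tree with one infinite leg for each $x_i$, and each edge has a positive integer length. A line bundle on $C$ is determined up to isomorphism by its degrees on the components.

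A section $\varphi$ of the ghost sheaf $\overline{\mathcal{M}}_C$ is the same as a non-negative function on this metric graph which has an integer value $\varphi(Z)$ at the vertex of each component $Z$, and is affine with integer slope on each edge and leg. We call $\varphi$ a \emph{PL function}. It determines a line bundle $\OO(\varphi)$ with a section $s_\varphi$. For a connected union of components $T$, we have
\begin{equation}\label{eq:degree}
\deg\OO(\varphi)|_T=\text{the sum of the outgoing slopes of $\varphi$ on the edges and legs leaving $T$.}
\end{equation}
If $\varphi(Z)>0$, then $s_\varphi$ vanishes on $Z$. If $\varphi(Z)=0$, then the divisor of $s_\varphi|_Z$ is the sum of the nodes and marked points of $Z$, weighted by the outgoing slopes.

Let $g$ be a morphism of schemes from $C$ to a simple normal crossings pair $(Y,\sum_j E_j)$. Lifting $g$ to a log morphism amounts to choosing PL functions $\varphi_j$ and isomorphisms
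\begin{equation}\label{eq:lift}
g^*\big(\OO(E_j),s_{E_j}\big)\cong\big(\OO(\varphi_j),s_{\varphi_j}\big)
\end{equation}
of line bundles with section. The slope of $\varphi_j$ on a leg is the contact order with $E_j$ at that marked point.

We turn to differentials. Put $W=\Omega_{F/\kk}$, so that $\Omega_S=W\oplus F\dlog\varepsilon$. Since $C\to S$ is log smooth, \cite[Proposition 3.12]{Kat89} gives an exact sequence of vector bundles
\[
0\to\Omega_S\otimes_F\OO_C\to\Omega_C\to\Omega_{C/S}\to0 .
\]
Here $\Omega_{C/S}$ is the dualizing sheaf twisted by $x_1+\dots+x_k$, so $h^0(C,\Omega_{C/S})=k-1$ by Riemann-Roch. As $\Omega_{C/S}$ has rank one, we obtain an exact sequence
\begin{equation}\label{eq:wedge}
0\to\Omega^n_S\otimes_F\OO_C\to\Omega^n_C\to\Omega_S^{n-1}\otimes_F\Omega_{C/S}\to0 .
\end{equation}
At the generic point of a component $Z$, with function field $F(Z)$, the log structure of $C$ is pulled back from $S$. Hence
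\begin{equation}\label{eq:fibre}
\Omega_C\otimes F(Z)=\Omega_{F(Z)/\kk}\oplus F(Z)\dlog\varepsilon ,
\end{equation}
where the first summand consists of the ordinary K\"ahler differentials.

\section{The two curve counts}\label{sec:counts}

Let $\MM=\MM(X,\bP,\bA)$ be the stack of basic genus $0$ stable log maps of class $\bA$ and contact orders $\bP$. By \cite{GS13,Che14,AC14}, it is a proper Deligne-Mumford stack. Its virtual class is defined by the obstruction theory $(R\pi_*f^*T_X^{\log})^\vee$ relative to the stack of log curves. Evaluation at $\xo$ and stabilization of the domain give a morphism
\[
\Phi=(\ev,\st):\MM\to X\times\overline{\MM}_{0,k+1}.
\]
For $x\in U(\kk)$ we have $\MM_x=\ev^{-1}(x)$ and $[\MM_x]^{\vir}=x^![\MM]^{\vir}$. In \cite{Joh22} this class is defined by restricting the obstruction theory to the fibre, which gives the same result because virtual pullback commutes with Gysin maps \cite{Man12}.

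Call a morphism $f:(\PP^1,x_1,\dots,x_k,\xo)\to X$ with distinct marked points \emph{naive} if it has class $\bA$, satisfies $f^{-1}(D)\subset\{x_1,\dots,x_k\}$, and has contact order $p_i$ at each $x_i$. Then $\eta(p_1,\dots,p_k,\bA)$ is the number of naive maps with $f(\xo)=x$ and pointed domain $\mu$, for a general point $(x,\mu)\in U\times\MM_{0,k+1}$. Keel and Yu phrase this on a toric blowup $\tilde X\to X$ on which the nonzero $p_i$ are divisorial. The same maps are being counted, since a map from $\PP^1$ which meets $U$ lifts uniquely to $\tilde X$, with the same contact orders under the identification $\Sigma(\tilde X)(\ZZ)=\Sigma(X)(\ZZ)$.

Let $\MM^\circ\subset\MM$ be the open substack where the domain is smooth and $f(\xo)\in U$. Let $\MM^{\sm}\subset\MM^\circ$ be the locus where $f^*T_X^{\log}$ is trivial. It is open, being the locus where $f^*T_X^{\log}(-\xo)$ has no cohomology.

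\begin{lemma}\label{lem:etale}
The geometric points of $\MM^\circ$ are the naive maps, and they have no automorphisms. On $\MM^{\sm}$, the morphism $\Phi$ is \'etale and the virtual class is the fundamental class.
\end{lemma}

\begin{proof}
A map with no nodes and no component in $D$ has basic monoid $0$. Its domain then has the divisorial log structure of the marked points, and a log lift exists, uniquely, exactly when $f^{-1}(D)$ consists of marked points. Since $k+1\geq3$, the first assertion follows. On $\MM^\circ$ the obstruction theory is therefore relative to $\MM_{0,k+1}$. On $\MM^{\sm}$ we have $H^1(f^*T_X^{\log})=0$, so $\st$ is smooth and the virtual class is the fundamental class. Finally, $\ev$ maps the relative tangent space $H^0(f^*T_X^{\log})$ isomorphically onto $T_{f(\xo)}X$.
\end{proof}

\section{Log maps through the generic point}\label{sec:generic}

From now on, $F$ is an algebraic closure of $\kk(X)$ and $\xi:\Spec F\to U$ is the geometric generic point. The only property of $\xi$ used in the calculations is that its differential is an isomorphism
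\begin{equation}\label{eq:generic}
\xi^*\Omega_X\xrightarrow{\ \sim\ }W=\Omega_{F/\kk}.
\end{equation}
Conditions (A1)--(A3) are preserved by extending scalars to $F$. We say that a map from an $F$-curve to $X$ is constant if it factors through $\Spec F$.

\begin{lemma}\label{lem:free}
Let $Y\subset\mathbb{A}^1(\kk)$ be a finite set, and let $g:\PP^1_F\to X$ be a morphism over $\kk$ with $g(\infty)=\xi$ and $g^{-1}(D)\subset Y$. Then $g^*\Omega_X$ is trivial. If $|Y|\leq1$, then $g$ is constant.
\end{lemma}

\begin{proof}
Let $P$ be $\PP^1_\kk$ with the divisorial log structure given by $Y$. Then $g$ is a log morphism $\Spec F\times_\kk P\to X$, and its differential has two components
\[
g^*\Omega_X\to W\otimes_F\OO,\qquad g^*\Omega_X\to\Omega_P\otimes_\kk F\cong\OO(|Y|-2).
\]
At $\infty$ the first is the isomorphism \eqref{eq:generic}, so its determinant is a nonzero section of $g^*\OO(-K_X-D)$. This bundle has degree at most $0$ by (A2), since $g$ does not map into $D$. The determinant therefore has no zeros, and $g^*\Omega_X\cong W\otimes_F\OO$. If $|Y|\leq1$, the second component maps a trivial bundle to one of negative degree, so it vanishes and $g$ is constant.
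\end{proof}

\begin{definition}
A \emph{log map through $\xi$} is a genus $0$ stable log map $f:(C,x_1,\dots,x_k,\xo)\to X$ over the standard log point $S$, of class $\bA$ and contact orders $\bP$, with $f(\xo)=\xi$. We write $C_0$ for the component containing $\xo$. A \emph{branch} is a connected component of the closure of $C\setminus C_0$.
\end{definition}

Every $F$-point of $\MM$ over $\xi$ gives a log map through $\xi$ with the same underlying stable map, by pullback along a local homomorphism from its basic monoid to $\NN$.

Since $f$ sends a neighbourhood of $\xo$ into $U$, we may and do omit $\xo$ from the log structure of $C$, while still counting it as a special point. We are then in the situation of Section \ref{sec:log}, and $\xo$ is a log section $S\to C$. Let $\varphi_j$ be the PL function attached to $D_j$ by \eqref{eq:lift}. As $\xi\in U$, we have $\varphi_j(C_0)=0$ for all $j$. In particular, $C_0$ meets $f^{-1}(D)$ only at nodes and at the points $x_1,\dots,x_k$.

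\begin{lemma}\label{lem:root}
For a log map through $\xi$, every branch contains a marked point, and $C_0$ has at least three special points. Hence $C_0$ is not contracted when the pointed curve $C$ is stabilized.
\end{lemma}

\begin{proof}
Suppose that the branch $T$ has no marked point, and put $\varphi=\sum_j a_j\varphi_j$. By \eqref{eq:degree}, the degree of $f^*H$ on $T$ is the slope of $\varphi$ along the edge from $T$ to $C_0$. This is at most $0$, because $\varphi\geq0$ and $\varphi(C_0)=0$. As $H$ is nef, $f^*H$ has degree $0$ on every component of $T$. Applying \eqref{eq:degree} to the subtree beyond each edge shows that $\varphi$ has slope $0$ on all edges of $T$, including the edge to $C_0$. Thus $\varphi$ vanishes there, and so does each $\varphi_j$, because $a_j>0$. It follows that $f(T)\subset U$. Since $U$ is affine, $f$ contracts $T$, contradicting stability.

If $C_0$ had at most two special points, we could choose a coordinate in which $\xo=\infty$ and the other special point, if any, is $0$. Lemma \ref{lem:free} would then show that $f|_{C_0}$ is constant, again contradicting stability.
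\end{proof}

If $U$ has a volume form with log poles along $D$, the section in the next lemma is just its pullback. The lemma is only needed because (A2) is a numerical condition with rational coefficients.

\begin{lemma}\label{lem:volume}
For a log map through $\xi$, there is a section $\omega\in H^0(C,f^*\Omega_X^n)$ which does not vanish at $\xo$.
\end{lemma}

\begin{proof}
Choose $m\geq1$ with all $mb_j\in\NN$, and put $\varphi=\sum_j mb_j\varphi_j$. By (A2), the degree of $\OO(\varphi)$ on each component is $m$ times that of $f^*\Omega_X^n$. Since $p_i\in B(\ZZ)$, the slope of $\varphi$ on each leg is $0$. Applying \eqref{eq:degree} to the subtree on one side of an edge shows that the slope on that edge is divisible by $m$. As $\varphi(C_0)=0$, it follows that $\varphi/m$ is a PL function. The bundles $\OO(\varphi/m)$ and $f^*\Omega_X^n$ have the same degree on each component, so they are isomorphic. Take $\omega=s_{\varphi/m}$.
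\end{proof}

\section{Comparing the counts}\label{sec:compare}

We now show that fixing the stabilized domain leaves no room for branches.

\begin{proposition}\label{prop:key}
Let $f:C\to X$ be a log map through $\xi$ whose stabilized domain is the base change to $F$ of a point $\mu\in\MM_{0,k+1}(\kk)$. Then $C=C_0$, and $f^*T_X^{\log}$ is trivial.
\end{proposition}

\begin{proof}
Write $\mu=(\PP^1_\kk,y_1,\dots,y_k,\infty)$, with coordinate $t$ and $y_i\in\kk$. By Lemma \ref{lem:root}, stabilization identifies $C_0$ with $\PP^1_F$, and its special points are $\xo=\infty$ and $y_1,\dots,y_k$. For each $i$, either $y_i=x_i$, or $y_i$ is the node of a branch $T_i$ whose only marked point is $x_i$. Let $P$ be $\PP^1_\kk$ with the divisorial log structure given by $y_1,\dots,y_k$. Let $\rho:C\to\PP^1_F\to\PP^1_\kk$ be the map which contracts the branches.

\medskip
\textbf{Step 1: The map $\rho$ lifts to a log morphism $C\to P$}

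Let $\delta_i$ be the PL function with $\delta_i(C_0)=0$ which has slope $1$ along the path from $C_0$ out to the leg $x_i$, including that leg, and slope $0$ elsewhere. Then
\begin{equation}\label{eq:positive}
\delta_i(Z)>0\quad\text{for every component } Z\subset T_i .
\end{equation}
By \eqref{eq:degree}, $\OO(\delta_i)$ has degree $1$ on $C_0$ and degree $0$ on all other components. It is therefore isomorphic to $\rho^*\OO(y_i)$, and its sections are determined by their restrictions to $C_0$. The divisor of $s_{\delta_i}|_{C_0}$ is $y_i$. Hence $(\OO(\delta_i),s_{\delta_i})\cong\rho^*(\OO(y_i),s_{y_i})$, which gives the lift by \eqref{eq:lift}.

\medskip
\textbf{Step 2: A formula for the pullback of the volume form}

Let $\Theta\in H^0(C,\Omega_C^n)$ be the image of the section $\omega$ of Lemma \ref{lem:volume} under $f^*\Omega_X^n\to\Omega_C^n$. Let $\lambda_1,\dots,\lambda_{k-1}$ be a basis of $H^0(P,\Omega_P)$. We claim that
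\begin{equation}\label{eq:theta}
\Theta=\alpha+\sum_{r=1}^{k-1}\gamma_r\wedge\rho^*\lambda_r,
\qquad\text{with}\quad 0\neq\alpha\in\textstyle\bigwedge^nW,\quad\gamma_r\in\bigwedge^{n-1}W .
\end{equation}

The images of the $\rho^*\lambda_r$ in $H^0(C,\Omega_{C/S})$ are linearly independent over $F$, as one sees on $C_0$, so they form a basis. Taking global sections in \eqref{eq:wedge}, we obtain an expression of the form \eqref{eq:theta} with $\alpha\in\Omega_S^n$ and $\gamma_r\in\Omega_S^{n-1}$.

To see that $\alpha$ and the $\gamma_r$ do not involve $\dlog\varepsilon$, look at the generic point of $C_0$. It maps into $U$, so there $\Theta$ is an ordinary K\"ahler form. Let $\iota$ denote contraction with the functional which takes the coefficient of $\dlog\varepsilon$ in \eqref{eq:fibre}. Writing $\lambda_r=g_r(t)\,dt$, we get
\[
0=\iota\Theta=\iota\alpha+\sum_r g_r(t)\,(\iota\gamma_r)\wedge dt .
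\]
The form $dt$ is independent of $\Omega_S$, and the $g_r$ are linearly independent over $F$. Hence $\iota\alpha=0$ and $\iota\gamma_r=0$, that is, $\alpha\in\bigwedge^nW$ and $\gamma_r\in\bigwedge^{n-1}W$.

Finally, pull back along $\xo:S\to C$. This kills each $\rho^*\lambda_r$, since $\rho\circ\xo$ factors through the $\kk$-point $\infty$, where $P$ has trivial log structure. So $\alpha=\xo^*\Theta$ is the image of $\omega(\xo)\neq0$ under the top exterior power of \eqref{eq:generic}. This proves \eqref{eq:theta}.

\medskip
\textbf{Step 3: Every component of a branch is contracted}

Let $Z$ be a component of $T_i$. We work in the $F(Z)$-vector space \eqref{eq:fibre}. The map $\rho$ sends $Z$ to $y_i$, where $\Omega_P$ is generated by $\lambda=\dlog(t-y_i)$. So \eqref{eq:theta} becomes
\[
\Theta=\alpha+\gamma\wedge\rho^*\lambda,\qquad\gamma\in\textstyle\bigwedge^{n-1}W .
\]
By Step 1, $t-y_i$ pulls back to an element $u\varepsilon^e$ of the log structure, with $u\in F(Z)^\times$ and $e=\delta_i(Z)$. Thus
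\[
\rho^*\lambda=\frac{du}{u}+e\dlog\varepsilon ,
\]
and $e\neq0$ by \eqref{eq:positive}. This has two consequences.

First, $\rho^*\lambda$ does not lie in $W\otimes_FF(Z)$. Since $\alpha\neq0$, it follows that $\Theta\neq0$ at the generic point of $Z$.

Second, let $\partial$ be a nonzero $F$-derivation of $F(Z)$, viewed as a linear functional on $\Omega_{F(Z)/\kk}$. Extend it to a functional $v$ on \eqref{eq:fibre} by setting
\[
v(\dlog\varepsilon)=-\frac{\partial u}{e\,u}.
\]
Then $v$ kills both $W$ and $\rho^*\lambda$, so the contraction $\iota_v\Theta$ is zero.

On the other hand, $\Theta$ is by definition a scalar multiple of $f^*\theta_1\wedge\dots\wedge f^*\theta_n$, where $\theta_1,\dots,\theta_n$ is a basis of $\Omega_X$ near the image of the generic point of $Z$. Since $\Theta\neq0$, the $f^*\theta_l$ are linearly independent. The equation $\iota_v\Theta=0$ then forces $v(f^*\theta_l)=0$ for every $l$. So for every function $h$ which is regular near that image,
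\[
\partial(f^*h)=v(f^*dh)=0 .
\]
In characteristic $0$ the kernel of $\partial$ is $F$. Hence $f|_Z$ is constant.

\medskip
\textbf{Step 4: There are no branches}

If $T_i$ has $c$ components, then together they carry $2c$ special points, namely $y_i$, $x_i$, and two for each of the $c-1$ nodes of $T_i$. By Step 3 and stability, they must carry at least $3c$. So there are no branches, and $C=C_0$. The triviality of $f^*T_X^{\log}$ is Lemma \ref{lem:free} with $Y=\{y_1,\dots,y_k\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathbb{L}$ and $\overline{\mathbb{L}}$ be the cotangent lines at $\xo$ on $\MM$ and on $\overline{\MM}_{0,k+1}$. The natural map $\st^*\overline{\mathbb{L}}\to\mathbb{L}$ is an isomorphism away from the closed locus $\mathscr{Z}$ where stabilization contracts the component containing $\xo$. Since $\MM$ is proper, the set
\[
V=\Big(\big(U\setminus\ev(\mathscr{Z})\big)\times\MM_{0,k+1}\Big)\setminus\Phi(\MM\setminus\MM^{\sm})
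\]
is open. By Lemma \ref{lem:root}, $\mathscr{Z}$ has no $F$-point over $\xi$. By Proposition \ref{prop:key}, $\MM\setminus\MM^{\sm}$ has no $F$-point over $(\xi,\mu)$, for any $\mu\in\MM_{0,k+1}(\kk)$. These fibres are of finite type over the algebraically closed field $F$, so they are empty. Hence $V$ is nonempty, and therefore dense.

Let $(x,\mu)\in V(\kk)$. On $\MM_x$ we have $\psi_{\xo}=\st^*c_1(\overline{\mathbb{L}})$, and $c_1(\overline{\mathbb{L}})^{k-2}$ is the class of the point $\mu\in\overline{\MM}_{0,k+1}$. Therefore
\[
\int_{[\MM_x]^{\vir}}\psi_{\xo}^{k-2}=\deg\,(x,\mu)^![\MM]^{\vir}=\#\,\Phi^{-1}(x,\mu),
\]
where the second equality follows from Lemma \ref{lem:etale} and the inclusion $\Phi^{-1}(V)\subset\MM^{\sm}$. By the same lemma, $\Phi^{-1}(x,\mu)$ is exactly the set of naive maps with pointed domain $\mu$ and $f(\xo)=x$. For general $(x,\mu)$, this set has $\eta(p_1,\dots,p_k,\bA)$ elements.
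\end{proof}

\begin{example}
In Example \ref{ex:cubic}, take $k=2$, $(p_1,p_2)=(1,2)$, and let $\bA$ be the class of a line. The naive maps through a general point $x$ correspond to the tangent lines to $D$ passing through $x$. The dual curve of a smooth cubic has degree $6$, so Theorem \ref{thm:main} gives $\deg[\MM(X,\bP,\bA)_x]^{\vir}=6$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
By \cite[Theorem 1.3]{Joh24}, or \cite[Theorem 9.3]{GS19} when $k=2,3$, the coefficient of $\vartheta_0$ in $\vartheta_{p_1}\cdots\vartheta_{p_k}$ for a log Calabi-Yau pair is
\[
\sum_{\bA}t^{\bA}\int_{[\MM(X,\bP,\bA)_x]^{\vir}}\psi_{\xo}^{k-2}.
\]
Apply Theorem \ref{thm:main} to each term.
\end{proof}

\end{document}
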